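\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{Locally countable Borel relations and generic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ufootnote#1{\let\savedthfn\thefootnote\let\thefootnote\relax
\footnote{#1}\let\thefootnote\savedthfn\addtocounter{footnote}{-1}}

\newcommand{\G}{{\bf\Gamma}}
\newcommand{\Gc}{\check{\bf\Gamma}}
\newcommand{\Sg}[1]{{\bf\Sigma}^{0}_{#1}}
\newcommand{\Pg}[1]{{\bf\Pi}^{0}_{#1}}
\newcommand{\Dg}[1]{{\bf\Delta}^{0}_{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pinf}{\mathbb{P}_\infty}
\newcommand{\Pf}{\mathbb{P}_f}
\newcommand{\proofof}[1]{\noindent{\bf #1.}\ }
\newcommand{\eop}{\hfill{$\square$}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\maketitle

\ufootnote{{\it 2020 Mathematics Subject Classification.}~Primary: 03E15, Secondary: 54H05, 54E52}

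\ufootnote{{\it Keywords and phrases.}~antichain basis, Baire category, Borel class, continuous reducibility, locally countable relation}

\noindent{\bf Abstract.} Lecomte proved that, for $\xi\geq 3$, the locally countable Borel relations which are not $\Sg\xi$ (or not $\Pg\xi$) have an explicit antichain basis with 34 elements, under continuous reducibility, injective or not. He proved the same for $\xi=2$ when the sections are $\Dg2$. We give a short proof of both results. Its main step is to restrict a continuous reduction, defined on $2^\omega\times 2^\omega$, to the graph of a generic continuous function. Besides textbook facts on Baire category, it needs only the Louveau-Saint Raymond theorem.

\section{Introduction}

We follow [K] for the standard notions of descriptive set theory. An {\bf analytic space} is a space homeomorphic to an analytic subset of a Polish space. A relation $R\subseteq X^2$ is {\bf locally countable} if all its sections, vertical and horizontal, are countable. It is a {\bf graph} if it is symmetric and irreflexive. We write $(X,R)\leq_c(Y,S)$ if $R=(f\times f)^{-1}(S)$ for some continuous $f:X\to Y$, and $(X,R)\sqsubseteq_c(Y,S)$ if some such $f$ is injective. For either quasi-order, an {\bf antichain basis} of a class is a family of pairwise incomparable members of the class such that each member of the class lies above one of them.

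Throughout, $\xi\geq 2$ is a countable ordinal, $\G$ is one of $\Sg\xi$, $\Pg\xi$, and $\Gc$ is the other. In [L2], Lecomte determined the minimal reasons for a locally countable Borel relation not to be in $\G$. We first describe his examples.\medskip

\noindent{\bf Notation.} For $s\in 2^{<\omega}$, $N_s$ is the set of sequences in $2^\omega$ extending $s$. Let $\Pinf$ be the set of sequences with infinitely many ones, and $\Pf:=2^\omega\setminus\Pinf$. We fix $\C\subseteq 2^\omega$ such that $\C\cap N_s\in\Gc\setminus\G$ for every $s$. We take $\C:=\Pinf$ if $\G=\Sg2$, and $\C:=\Pf$ if $\G=\Pg2$. (To get such a set in general, start from any set in $\Gc\setminus\G$, delete from $2^\omega$ all the $N_s$ on which it is in $\G$, and identify the nonempty perfect set that remains with $2^\omega$.) Both $\C$ and its complement are dense. We put
$$S_0:=\C,\qquad S_1:=\emptyset,\qquad S_2:=2^\omega\setminus\C,\qquad S_3:=2^\omega .$$
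Among these four sets, only $S_0$ is not in $\G$.\medskip

\noindent{\bf Examples.} Let $I$ be $1=\{0\}$ or $2=\{0,1\}$. A map $t:I^2\to 4$ defines a relation on $I\times 2^\omega$ by
$$\mathbb{R}_t:=\big\{\big((i,\alpha),(j,\alpha)\big)\mid i,j\in I\ \wedge\ \alpha\in S_{t(i,j)}\big\}.$$
We call $t$ a {\bf code} in the following two cases:\smallskip

- $I=1$ and $t(0,0)=0$,\smallskip

- $I=2$, $t(0,1)=0$, $t(0,0)\neq 0$, $t(1,1)\neq 0$, and $t(0,0)\leq t(1,1)$ if $t(1,0)=0$.\smallskip

\noindent Let $\mathcal{A}^\G$ be the family of the pairs $(I\times 2^\omega,\mathbb{R}_t)$, where $t$ is a code. There are 27 codes with $I=2$ and $t(1,0)\neq 0$, 6 with $I=2$ and $t(1,0)=0$, and one with $I=1$, hence 34 in all. Exactly one of them gives a graph, namely
$$\mathbb{G}^\G_m:=\big\{\big((i,\alpha),(1-i,\alpha)\big)\mid i\in 2\ \wedge\ \alpha\in\C\big\}.$$

Our aim is a new proof of the following result, which is Theorem 1.2 in [L2].

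\begin{thm}\label{main} (Lecomte) Let $\mathcal{K}$ be the class of the pairs $(X,R)$, where $X$ is an analytic space and $R$ is a locally countable Borel relation on $X$ which is not in $\G$ and whose sections are $\Dg\xi$.\smallskip

\noindent (1) The 34 elements of $\mathcal{A}^\G$ form an antichain basis of $\mathcal{K}$, for $\sqsubseteq_c$ and for $\leq_c$.\smallskip

\noindent (2) $\mathbb{G}^\G_m$ is $\sqsubseteq_c$-minimum among the graphs in $\mathcal{K}$.
\end{thm}

Countable sets are $\Dg3$, so the complexity assumption on the sections is automatic when $\xi\geq 3$. That case is parts (1) and (2) of the statement in [L2], and the case $\xi=2$ is its part (3). The other theorems of [L2] are not considered here.

The difficulty is to find a set of pairs which have nothing to do with each other, in the following sense, and on which $R$ is still complex.

\begin{defi} Let $R$ be a relation on $X$. Two pairs $z,z'\in X^2$ are {\bf linked} if some coordinate of $z$ is equal to some coordinate of $z'$, or is $R$-related to it in either direction. A subset of $X^2$ is {\bf free} if no two distinct elements of it are linked.
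\end{defi}

A set {\bf separates} $A$ from $B$ if it contains $A$ and is disjoint from $B$.

\begin{thm}\label{free} Let $(X,R)\in\mathcal{K}$. Then there is a free analytic set $D\subseteq X^2$ such that no set in $\G$ separates $D\cap R$ from $D\setminus R$.
\end{thm}

In [L2], the corresponding work is done in several stages, which draw on the earlier paper [L1] about equivalence relations. A reduction with injective coordinates comes from Theorem 1.9 in [L1], which rests on the representation theorem of Debs and Saint Raymond [D-SR]. For $\xi\geq 3$, the unwanted edges are then removed by Corollary 3.3 in [L1], a Mycielski-type theorem that preserves Borel complexity and is proved with the Gandy-Harrington topology. For $\xi=2$, they are removed using Louveau's effective results [Lo] and two Cantor-scheme constructions (Lemmas 2.6, 2.8 and 2.11 in [L2]).

We use none of these results. We start from a reduction $h:2^\omega\times 2^\omega\to X^2$ in which the first variable carries the complexity and the second one is spare, and we substitute a generic continuous function $\varphi(\alpha)$ for the second variable. For a fixed $\alpha$, the value $\varphi(\alpha)$ determines countably many closed sets to be avoided, and the rest of the graph of $\varphi$ generically avoids them. By the Kuratowski-Ulam theorem, this produces a free set indexed by a comeager set of $\alpha$'s, and ``comeager'' can refer to any finer Polish topology chosen in advance. It remains to choose a topology in which the complexity survives on every comeager set. Injectivity of the coordinates and removal of the edges are thus obtained together. For $\xi=2$, countably many more points have to be added, one at a time.

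Topologies of the required kind were constructed by M\'atrai [M]; see also Lemma 2.2 in [L-Z]. Lemma \ref{matrai} below is a weak form of his result, and we include its proof, an induction on products in the style of his construction. Obtaining independence from genericity is the idea behind the Kuratowski-Mycielski theorem (19.1 in [K]). The final sorting into 34 cases and the antichain argument are condensed from Lemmas 2.13, 2.16 and 2.17 in [L2]. What is new here is Lemma \ref{generic} and the way it yields Theorem \ref{free}.

Section 2 contains the tools. Theorems \ref{free} and \ref{main} are proved in Section 3.

\section{Preliminary results}

\subsection{Classical facts}

The {\bf Kuratowski-Ulam theorem} (8.41 in [K]) says that a subset with the Baire property of a product of two Polish spaces is comeager exactly when comeager many of its vertical sections are comeager, and likewise for horizontal sections. Co-analytic sets have the Baire property (21.6 in [K]). A Polish topology stays Polish when countably many closed sets are declared open (13.2 and 13.3 in [K]), and a finer Polish topology has the same Borel sets (see 15.2 in [K]).

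We also use the following theorem on subsets of a single space ([Lo-SR], page 433). It is a basic tool in [L1] and [L2] as well, where it is quoted as Theorem 1.8 and Theorem 2.5 respectively.

\begin{thm}\label{LSR} (Louveau-Saint Raymond) Let $Z$ be an analytic space, and $A,B$ be disjoint analytic subsets of $Z$ such that no set in $\G$ separates $A$ from $B$. Let $H\subseteq 2^\omega$ be in $\Gc\setminus\G$, with $H=\C$ if $\xi=2$. Then there is an injective continuous $h:2^\omega\to Z$ with $h[H]\subseteq A$ and $h[2^\omega\setminus H]\subseteq B$.
\end{thm}

The usual statement is for $\G=\Sg\xi$ and $Z$ Polish. The form above follows by exchanging $A$ and $B$ if necessary, and embedding $Z$ into a Polish space.

\subsection{Complexity on comeager sets}

Borel classes of subsets of $2^\omega$ always refer to the usual topology.

\begin{lem}\label{matrai} (M\'atrai) There are a Polish topology $\tau$ on $2^\omega$, finer than the usual one, and a nonempty $\tau$-clopen set $P\in\Pg\xi$ with the following property:
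$$\mbox{if $S\in\Sg\xi$ and $S\setminus P$ is $\tau$-meager, then $S$ is $\tau$-meager.}\eqno{(*)}$$
In particular, no $\Sg\xi$ set agrees with $P$ on a $\tau$-comeager set. If $\xi=2$, then we can take $P=\Pinf$, with $\tau$ inducing the usual topology on $P$.
\end{lem}

\proofof{Proof} The second assertion follows from $(*)$, since $P$ is not $\tau$-meager. It implies that $P\neq 2^\omega$. We construct $\tau$ and $P$ by induction on $\xi$.

If $\xi=2$, let $P:=\Pinf$, and let $\tau$ be the sum of the usual topology on $\Pinf$ and the discrete topology on $\Pf$. If $S$ is as in $(*)$, then $S$ is an $F_\sigma$ set missing the dense set $\Pf$. So $S$ is meager in $2^\omega$, and therefore in $\Pinf$.

If $\xi\geq 3$, choose ordinals $2\leq\xi_n<\xi$ such that, for each $\eta<\xi$, we have $\xi_n\geq\eta$ for infinitely many $n$. Let $\tau_n,P_n$ be given by the induction hypothesis for $\xi_n$, and $O_n:=2^\omega\setminus P_n$. We work in $(2^\omega)^\omega$, which is homeomorphic to $2^\omega$, and put
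$$P:=\prod_k O_k,\qquad Y_n:=P_n\times\prod_{k\neq n}O_k,$$
where the factor $P_n$ is in position $n$. The set $P$ is nonempty and $\Pg\xi$. The sets $P,Y_0,Y_1,\ldots$ are pairwise disjoint and closed for $\prod_k\tau_k$. Let $\tau$ be the Polish topology obtained from $\prod_k\tau_k$ by declaring them open. On each of them, $\tau$ agrees with $\prod_k\tau_k$.

Suppose that $S$ is a counterexample to $(*)$. Then $S$ contains a set $F\in\Pg\eta$, with $\eta<\xi$, which is not meager in $(P,\tau)$. So $F$ is comeager in a box $\prod_kU_k$, where $U_k\subseteq O_k$ is nonempty and $\tau_k$-open, and $U_k=O_k$ for all but finitely many $k$. Choose $n$ with $U_n=O_n$ and $\xi_n\geq\eta$, and let $V:=\prod_{k\neq n}U_k$.

By the Kuratowski-Ulam theorem, for comeager many $v\in V$, the $\Sg{\xi_n}$ set $\{\alpha\in 2^\omega\mid(\alpha,v)\notin F\}$ is $\tau_n$-meager in $O_n$. By $(*)$ for $\xi_n$, it is then $\tau_n$-meager in $P_n$ too. By the Kuratowski-Ulam theorem again, $F$ is comeager in $P_n\times V$. This is a nonempty $\tau$-open subset of $Y_n$, so $S\setminus P$ is not $\tau$-meager, a contradiction.\eop

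\subsection{Generic graphs}

\noindent{\bf Notation.} Let $d$ be the usual metric on $2^\omega$, and $\Phi$ be the Polish space of continuous maps $\varphi:2^\omega\to 2^\omega$, with the uniform metric. For $\alpha,u\in 2^\omega$, put $\Phi_{\alpha,u}:=\{\varphi\in\Phi\mid\varphi(\alpha)=u\}$. A subset of $2^\omega\times 2^\omega$ is {\bf thin} if it is closed and all its vertical sections are nowhere dense.

\begin{lem}\label{thin} Let $F$ be thin.\smallskip

(a) For comeager many $\varphi\in\Phi$, the graph of $\varphi$ misses $F$.\smallskip

(b) Let $\alpha,u\in 2^\omega$. Comeager many $\varphi\in\Phi_{\alpha,u}$ satisfy $(\beta,\varphi(\beta))\notin F$ for all $\beta\neq\alpha$.
\end{lem}

\proofof{Proof} For $N\subseteq 2^\omega$ clopen, let $U_N$ be the set of $\varphi\in\Phi$ whose graph over $N$ misses $F$. By compactness, $U_N$ is open.

Let $\varphi\in\Phi$ and $r>0$. For each $\beta\in N$, pick $u_\beta$ with $(\beta,u_\beta)\notin F$ and $d(u_\beta,\varphi(\beta))<r$. For all $\gamma$ in some neighbourhood of $\beta$, we still have $(\gamma,u_\beta)\notin F$ and $d(u_\beta,\varphi(\gamma))<r$. Split $N$ into finitely many clopen pieces, each contained in one of these neighbourhoods, and replace $\varphi$ on each piece by the corresponding constant $u_\beta$. We get an element of $U_N$ which is within $r$ of $\varphi$ and equal to $\varphi$ off $N$.

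Taking $N=2^\omega$ gives (a). Taking the countably many $N$ which do not contain $\alpha$ gives (b).\eop

The next lemma is the heart of the proof. If $h$ takes values in $X^2$, then $h_0,h_1$ denote its coordinates.

\begin{lem}\label{generic} Let $R$ be a locally countable Borel relation on an analytic space $X$, $h:2^\omega\times 2^\omega\to X^2$ be continuous, and $Q\subseteq 2^\omega$ be countable. Assume that, for $\alpha\notin Q$ and $i\in 2$, the map $h_i(\alpha,\cdot)$ is constant on no $N_s$. Let $\tau$ be a Polish topology on $2^\omega$ finer than the usual one.

Then, for comeager many $\varphi\in\Phi$, there is a Borel set $W\subseteq 2^\omega\setminus Q$ such that $W\cup Q$ is $\tau$-comeager, and $h(\alpha,\varphi(\alpha))$ is not linked to $h(\beta,\varphi(\beta))$ whenever $\alpha\in W$ and $\beta\in 2^\omega\setminus\{\alpha\}$.
\end{lem}

\proofof{Proof} Let $E$ be the union of $R$, $R^{-1}$ and the diagonal of $X$, and write $E[B]$ for the set of points $E$-related to some point of $B$. The relation $E$ is symmetric, and $E[B]$ is countable if $B$ is. The set
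$$J:=\big\{(\alpha,\varphi)\in 2^\omega\times\Phi\mid\forall\beta\neq\alpha\ \ h(\alpha,\varphi(\alpha))\mbox{ is not linked to }h(\beta,\varphi(\beta))\big\}$$
is co-analytic. So it has the Baire property in $(2^\omega,\tau)\times\Phi$, and so do its sections.\medskip

\noindent{\bf Claim.} {\it If $\alpha\notin Q$, then the section $J_\alpha$ is comeager in $\Phi$.}\medskip

Let $B$ be the set of $x\in X$ such that one of the closed sets $h_0^{-1}(\{x\})$, $h_1^{-1}(\{x\})$ is not thin. Each $x\in B$ is the constant value of some $h_i(\beta,\cdot)$ on some $N_s$, and then $\beta\in Q$. So $B$ and $E[B]$ are countable. The maps $h_i(\alpha,\cdot)$ have nowhere dense fibers, so comeager many $u\in 2^\omega$ satisfy $h_0(\alpha,u),h_1(\alpha,u)\notin E[B]$.

Fix such a $u$. The countable set $T:=E[\{h_0(\alpha,u),h_1(\alpha,u)\}]$ is disjoint from $B$. Hence
$$\{(\beta,v)\mid h(\beta,v)\mbox{ is linked to }h(\alpha,u)\}=\bigcup_{i\in 2,\ x\in T}h_i^{-1}(\{x\})$$
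is a countable union of thin sets. By Lemma \ref{thin}.(b), $J_\alpha\cap\Phi_{\alpha,u}$ is comeager in $\Phi_{\alpha,u}$.

With coordinatewise addition modulo 2, the map $(u,\psi)\mapsto u+\psi(\cdot)$ is a homeomorphism from $2^\omega\times\Phi_{\alpha,0^\infty}$ onto $\Phi$. It sends $\{u\}\times\Phi_{\alpha,0^\infty}$ onto $\Phi_{\alpha,u}$. The claim now follows from the Kuratowski-Ulam theorem.\hfill{$\diamond$}\medskip

By the claim, all the vertical sections of $J\cup(Q\times\Phi)$ are comeager. We apply the Kuratowski-Ulam theorem in $(2^\omega,\tau)\times\Phi$. For comeager many $\varphi$, the set $\{\alpha\mid(\alpha,\varphi)\in J\}\cup Q$ is $\tau$-comeager, and so contains a dense $G_\delta$ subset $G$ of $(2^\omega,\tau)$. We take $W:=G\setminus Q$.\eop

\section{The antichain basis}

\subsection{Proof of Theorem \ref{free}}

Let $\tau,P$ be given by Lemma \ref{matrai}. Put $A:=P$ if $\G=\Sg\xi$, and $A:=2^\omega\setminus P$ if $\G=\Pg\xi$. Then $A\in\Gc$, and no set in $\G$ agrees with $A$ on a $\tau$-comeager set. If $\xi=2$, then $A=\C$.\medskip

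\noindent{\bf Claim.} {\it There are a continuous $h:2^\omega\times 2^\omega\to X^2$ and a meager set $M\subseteq 2^\omega$ such that, with $Q:=\emptyset$ if $\xi\geq 3$ and $Q:=\Pf$ if $\xi=2$,\smallskip

(i) if $u\notin M$, then $h(\alpha,u)\in R\Leftrightarrow\alpha\in A$,\smallskip

(ii) if $\alpha\notin Q$ and $i\in 2$, then $h_i(\alpha,\cdot)$ is constant on no $N_s$.}\medskip

Assume first that $\xi\geq 3$. The set $M:=\{u\mid u(2n)=0\mbox{ for all but finitely many }n\}$ is a meager $F_\sigma$ set, and it meets each $N_s$ in an uncountable set. The set
$$H:=(A\times 2^\omega)\cup(2^\omega\times M)$$
is in $\Gc$. It is not in $\G$, since its horizontal section at any $u\notin M$ is $A$. We apply Theorem \ref{LSR} to $R$ and $X^2\setminus R$, identifying $2^\omega\times 2^\omega$ with $2^\omega$. This gives an injective continuous $h$ with $h^{-1}(R)=H$, so (i) holds. If $h_i(\alpha,\cdot)$ were constant on $N_s$, then $h[\{\alpha\}\times(M\cap N_s)]$ would be an uncountable subset of $R$ with constant $i$-th coordinate. As $R$ is locally countable, (ii) holds.

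Assume now that $\xi=2$, and let $M:=\Pf$. Let $H$ be $\Pinf\times\Pinf$ if $\G=\Sg2$, and the complement of this set if $\G=\Pg2$. As $\Pinf$ is $\Pg2$-complete, $H$ is a continuous pre-image of $\C$. Composing with the map given by Theorem \ref{LSR}, we get a continuous $h$ with $h^{-1}(R)=H$, so (i) holds. If $\alpha\notin Q$, then $h(\alpha,u)\in R\Leftrightarrow u\in\C$. If $h_i(\alpha,\cdot)$ were constant on $N_s$, then $\C\cap N_s$ would be the pre-image of a section of $R$ under the restriction of $h_{1-i}(\alpha,\cdot)$ to $N_s$, and would be in $\G$. So (ii) holds.\hfill{$\diamond$}\medskip

The set $2^\omega\times M$ is covered by countably many thin sets. By Lemmas \ref{thin}.(a) and \ref{generic}, we can choose $\varphi\in\Phi$ whose range misses $M$, together with a set $W$ as in Lemma \ref{generic}. The map
$$f(\alpha):=h(\alpha,\varphi(\alpha))$$
is continuous, and $f^{-1}(R)=A$ by (i). It is now enough to find a Borel set $W'\subseteq 2^\omega$ such that\smallskip

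(a) $f(\alpha)$ and $f(\beta)$ are not linked if $\alpha,\beta\in W'$ are distinct,\smallskip

(b) no set in $\G$ agrees with $A$ on $W'$.\smallskip

\noindent Indeed, $D:=f[W']$ is then analytic and free, and if $S\in\G$ separated $D\cap R$ from $D\setminus R$, then $f^{-1}(S)$ would contradict (b).

If $\xi\geq 3$, then $W$ is $\tau$-comeager, and we take $W':=W$.

If $\xi=2$, then $W$ is a comeager subset of $\Pinf$, and so of $2^\omega$, for the usual topology. For $q\in\Pf$, let
$$L_q:=\{\alpha\in 2^\omega\mid f(\alpha)\mbox{ is linked to }f(q)\}.$$
This set is a finite union of continuous pre-images of singletons and of sections of $R$, so it is $G_\delta$. It misses $W$, so it is meager, and a meager $G_\delta$ set is nowhere dense. Enumerate $2^{<\omega}$ as $(s_n)_{n\in\omega}$, and choose inductively
$$q_n\in(\Pf\cap N_{s_n})\setminus\bigcup_{k<n}L_{q_k}.$$
Then $W':=W\cup\{q_n\mid n\in\omega\}$ satisfies (a). An $F_\sigma$ set containing $W$ has nonempty interior, and so contains some $q_n$. Thus no $F_\sigma$ set agrees with $\Pinf$ on $W'$, which is (b).\eop

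\subsection{Proof of Theorem \ref{main}}

\begin{lem}\label{anti} If $t,t'$ are codes and $\mathbb{R}_t\leq_c\mathbb{R}_{t'}$, then $t=t'$.
\end{lem}

\proofof{Proof} Let $f:I\times 2^\omega\to I'\times 2^\omega$ be a continuous reduction, and $e:=\max I$, so that $I=\{0,e\}$ and $t(0,e)=0$. By continuity, we can find $N=N_s$, a map $\sigma:I\to I'$ and continuous maps $g_i:N\to 2^\omega$ such that $f(i,\alpha)=(\sigma(i),g_i(\alpha))$ for $i\in I$ and $\alpha\in N$. If $\alpha\in\C\cap N$, then $(0,\alpha)$ is $\mathbb{R}_t$-related to $(e,\alpha)$, so $g_0(\alpha)=g_e(\alpha)$. As $\C$ is dense, $g_0=g_e=:g$. Hence
$$S_{t(i,j)}\cap N=g^{-1}\big(S_{t'(\sigma(i),\sigma(j))}\big)\qquad(i,j\in I).$$
For $(i,j)=(0,e)$, the left side is $\C\cap N\notin\G$, so the right side has to be $g^{-1}(\C)$. It follows that $g^{-1}(S_m)=S_m\cap N$ for each $m<4$. These four sets are distinct, so
$$t(i,j)=t'(\sigma(i),\sigma(j))\qquad(i,j\in I).$$
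If $I=1$, then $t'(\sigma(0),\sigma(0))=0$, so $I'=1$ and $t=t'$. If $I=2$, then $\sigma$ is injective since $t(0,0)\neq t(0,1)$. So $I'=2$, and we are done unless $\sigma$ exchanges 0 and 1. In that case $t(1,0)=t'(0,1)=0$ and $t'(1,0)=t(0,1)=0$, so that
$$t(0,0)\leq t(1,1)=t'(0,0)\leq t'(1,1)=t(0,0),$$
and $t=t'$ again.\eop

\begin{lem}\label{basis} Each $(X,R)\in\mathcal{K}$ is $\sqsubseteq_c$-above an element of $\mathcal{A}^\G$.
\end{lem}

\proofof{Proof} Let $D$ be given by Theorem \ref{free}. We divide $D$ into finitely many analytic pieces, according to the truth values at $z\in D$ of the five statements
$$z_0=z_1,\qquad (z_i,z_j)\in R\quad(i,j\in 2).$$
Each piece is contained in $R$ or disjoint from $R$. As $\G$ is closed under finite unions and intersections, there are pieces $D_+\subseteq R$ and $D_-\subseteq X^2\setminus R$ such that no set in $\G$ separates $D_+$ from $D_-$. By Theorem \ref{LSR}, there is an injective continuous $g:2^\omega\to D$ sending $\C$ into $D_+$ and $2^\omega\setminus\C$ into $D_-$. Since $D$ is free,
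$$g_i(\alpha)\neq g_j(\beta)\ \mbox{ and }\ (g_i(\alpha),g_j(\beta))\notin R\qquad\mbox{if }\alpha\neq\beta\mbox{ and }i,j\in 2.\eqno{(\dagger)}$$
Each of the five statements, evaluated at $g(\alpha)$, depends only on whether $\alpha\in\C$. So there is $t:2^2\to 4$, with $t(0,1)=0$, such that
$$(g_i(\alpha),g_j(\alpha))\in R\Leftrightarrow\alpha\in S_{t(i,j)}.$$

If $t(i,i)=0$ for some $i$, then by $(\dagger)$ the map $(0,\alpha)\mapsto g_i(\alpha)$ is an injective reduction to $R$ of the element of $\mathcal{A}^\G$ with $I=1$.

Otherwise $t(0,0)\neq t(0,1)$, so the closed set $\{\alpha\mid g_0(\alpha)=g_1(\alpha)\}$ is not $2^\omega$. It is one of the $S_m$, and $S_0,S_2$ are dense, so it is empty. By $(\dagger)$, the map $(i,\alpha)\mapsto g_i(\alpha)$ is then injective and reduces $\mathbb{R}_t$ to $R$. Finally, $t$ is a code unless $t(1,0)=0$ and $t(0,0)>t(1,1)$, and in that case it becomes a code when $g_0$ and $g_1$ are exchanged.\eop

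\proofof{Proof of Theorem \ref{main}} If $t:I^2\to 4$ is a code, then $\mathbb{R}_t$ is Borel with finite sections. It is not in $\G$, since its pre-image under $\alpha\mapsto\big((0,\alpha),(\max I,\alpha)\big)$ is $\C$. So $\mathcal{A}^\G\subseteq\mathcal{K}$, and (1) follows from Lemmas \ref{anti} and \ref{basis}. For (2), a relation $\sqsubseteq_c$-below a graph is a graph, and $\mathbb{G}^\G_m$ is the only graph in $\mathcal{A}^\G$.\eop

\section{References}

\noindent [D-SR]\ \ G. Debs and J. Saint Raymond, Borel liftings of Borel sets: some decidable and undecidable statements, {\it Mem. Amer. Math. Soc.} 187, 876 (2007)\smallskip

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995\smallskip

\noindent [L1]\ \ D. Lecomte, On the complexity of Borel equivalence relations with some countability property, {\it Trans. Amer. Math. Soc.} 373, 3 (2020), 1845-1883\smallskip

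\noindent [L2]\ \ D. Lecomte, On small analytic relations, arXiv:2005.13212 (2020)\smallskip

\noindent [L-Z]\ \ D. Lecomte and M. Zelen\'y, Borel chromatic number of closed graphs, arXiv:1406.7544 (2014)\smallskip

\noindent [Lo]\ \ A. Louveau, A separation theorem for $\Sigma^1_1$ sets, {\it Trans. Amer. Math. Soc.} 260 (1980), 363-378\smallskip

\noindent [Lo-SR]\ \ A. Louveau and J. Saint Raymond, Borel classes and closed games: Wadge-type and Hurewicz-type results, {\it Trans. Amer. Math. Soc.} 304 (1987), 431-467\smallskip

\noindent [M]\ \ T. M\'atrai, On the closure of Baire classes under transfinite convergences, {\it Fund. Math.} 183, 2 (2004), 157-168

\end{document}
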